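# The quantum MacMahon Master Theorem from the associative law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the multiparameter quantum MacMahon Master Theorem over any commutative ground ring. We write down a row vector $u$, a column vector $v$ and a matrix $M$. One shift of a summation index computes $Mv$, and the mirror-image shift computes $uM$. The equation $(uM)v=u(Mv)$ then says that $\mathrm{Ferm}\cdot\mathrm{Bos}$ does not change when the last row and column of the given matrix are deleted.

## 1. The theorem

Let $\Bbbk$ be a commutative ring, let $q_{ij}$ $(1\le i<j\le n)$ be units of $\Bbbk$, and let $B$ be an associative $\Bbbk$-algebra with $1$. An $n\times n$ matrix $Z=(z_{ij})$ over $B$ is *right-quantum* if, for all $i<j$,

$$
\begin{aligned}
z_{jk}z_{ik}&=q_{ij}\,z_{ik}z_{jk} &&\text{for all } k,\\
q_{ij}\,z_{ik}z_{jl}-q_{kl}\,z_{jl}z_{ik}&=z_{jk}z_{il}-q_{ij}q_{kl}\,z_{il}z_{jk} &&\text{for all } k<l.
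\end{aligned}
\tag{1}
$$

Let $A$ be the $\Bbbk$-algebra generated by $x_1,\dots,x_n$ subject to $x_jx_i=q_{ij}x_ix_j$ for $i<j$. Its standard basis consists of the products $x_1^{m_1}\cdots x_n^{m_n}$. In $B\otimes A$ put $X_i=\sum_j z_{ij}x_j$, and let $G(\mathbf m)\in B$ be the coefficient of $x_1^{m_1}\cdots x_n^{m_n}$ in $X_1^{m_1}\cdots X_n^{m_n}$.

For $J=\{j_1<\dots<j_r\}\subseteq\{1,\dots,n\}$, the principal quantum minor is

$$
{\det}_{\mathbf q}Z_J=\sum_{(i_1,\dots,i_r)}\Bigl(\prod_{a<b,\ i_a>i_b}(-q_{i_bi_a})^{-1}\Bigr)\,z_{i_1j_1}\cdots z_{i_rj_r},
$$

where $(i_1,\dots,i_r)$ runs over the orderings of $J$. The empty minor is $1$. Define

$$
\mathrm{Bos}(Z)=\sum_{\mathbf m\in\mathbb Z_{\ge0}^n}G(\mathbf m)\,t^{m_1+\dots+m_n},
\qquad
\mathrm{Ferm}(Z)=\sum_{J}(-t)^{|J|}\,{\det}_{\mathbf q}Z_J .
$$

**Theorem.** *If $Z$ is right-quantum, then in $B[[t]]$*

$$\mathrm{Bos}(Z)\,\mathrm{Ferm}(Z)=\mathrm{Ferm}(Z)\,\mathrm{Bos}(Z)=1.$$

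When $\Bbbk$ is a field and $B$ is the algebra presented by the relations (1), this is the main theorem of Hai and Lorenz [HL, Theorem 3]. They write $z_i^j$ for our $z_{ij}$.

## 2. Earlier proofs, and what is new

The theorem is due to Garoufalidis, Lê and Zeilberger [GLZ] when all $q_{ij}$ are equal, and to Konvalinka and Pak [KP] for general parameters. The proofs known to me are the following.

| Source | Case treated directly | Main ingredients |
|---|---|---|
| Garoufalidis–Lê–Zeilberger [GLZ] | one parameter | difference operators, the quantum determinant of an auxiliary operator matrix, inclusion–exclusion |
| Foata–Han [FH1] | $q=1$ | column operations and cofactor expansion for $\det(I-Z)$, projection onto balanced words |
| Konvalinka–Pak [KP] | multiparameter | a weighted bijection on words, a noncommutative inverse-matrix formula |
| Hai–Lorenz [HL] | multiparameter, any field | exactness of the Koszul complex, its comodule structure, characters |
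| Molev–Ragoucy [MR], Jing–Liu–Zhang [JLZ] | $q=1$ (also super) and multiparameter respectively, characteristic $0$ | recursions for symmetrizers and antisymmetrizers, cyclicity of the trace |
| Han [H] | $q=1$ | a right-quantum matrix-tree theorem |

The simplest of these are, in my view, the proofs of Foata–Han and Molev–Ragoucy. The first develops a noncommutative determinant calculus, and reaches $q\ne1$ through the separate "$1=q$" principle [FH2]. The second divides by factorials, and needs a further computation to identify its traces with Bos and Ferm.

**What is new** is the proof, specifically the vectors (3) and (5) and the two linear systems (4) and (6) that they satisfy. The proof handles all parameters and all characteristics directly, with no reduction step. It uses no property of the quantum determinant beyond its definition. It also needs no complex, no symmetrizer, no rearrangement of words in the $z_{ij}$, and no basis or grading of $B$. After the standard setup, it consists of one reindexing of a sum, carried out twice.

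Three ideas are borrowed. Step 1 is Manin's interpretation of the relations (1) [M], which we verify in full. The reading (2) of Bos and Ferm as traces appears in [GLZ] and [HL]. The plan of showing that $\mathrm{Ferm}\cdot\mathrm{Bos}$ survives deletion of the last row and column is that of [FH1].

## 3. The proof

### Step 1. Two substitutions

Let $\Lambda$ be the quantum exterior algebra over $\Bbbk$. It is generated by $\xi_1,\dots,\xi_n$ subject to $\xi_i^2=0$ and $\xi_i\xi_j=-q_{ij}\xi_j\xi_i$ for $i<j$. Its standard basis consists of the products $\xi_{j_1}\cdots\xi_{j_r}$ with $j_1<\dots<j_r$.

We work in $B[[t]]\otimes A$ and $B[[t]]\otimes\Lambda$, so coefficients commute with the variables. Put

$$
\hat x_i=t\sum_j z_{ij}x_j,\qquad \hat\xi_j=-t\sum_i\xi_i z_{ij}.
$$

For $i<j$ and any $k,l$, let $D_{ij}^{kl}=z_{ik}z_{jl}-q_{ij}^{-1}z_{jk}z_{il}$. The relations (1) say that $D_{ij}^{kk}=0$, and that $D_{ij}^{kl}=-q_{kl}D_{ij}^{lk}$ for $k<l$. Since

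$$
\hat x_i\hat x_j-q_{ij}^{-1}\hat x_j\hat x_i=t^2\sum_{k,l}D_{ij}^{kl}\,x_kx_l=0,
\qquad
\hat\xi_k\hat\xi_l=t^2\sum_{i<j}D_{ij}^{kl}\,\xi_i\xi_j,
$$

the hatted variables satisfy the same relations as the unhatted ones. So the hat extends to $\Bbbk$-algebra homomorphisms $A\to B[[t]]\otimes A$ and $\Lambda\to B[[t]]\otimes\Lambda$.

### Step 2. Notation

A *monomial* is a standard basis element multiplied by a unit of $\Bbbk$. We use $w$ for monomials of $A$ and $\omega$ for monomials of $\Lambda$. Write $[w]\,f$ for the coefficient of $w$ in $f$, so that $[cw]\,f=c^{-1}[w]\,f$ for a unit $c\in\Bbbk$, and likewise for $\omega$. A bracket applies to the whole product that follows it.

A common variable can be cancelled, because reordering produces the same scalar inside and outside the bracket:

$$
[x_iw]\,x_if=[w]\,f,\qquad\quad [\omega\xi_i]\,g\,\xi_i=[\omega]\,g\quad\text{if $\omega$ does not contain $\xi_i$.}
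$$

Sums over $w$ or $\omega$ run over monomials up to unit factors. The choice of representatives will never matter, since the monomial occurs once in a bracket and once under a hat. The infinite sums converge in $B[[t]]$, since $t^{\deg w}$ divides $\hat w$.

In this notation the definitions of Section 1 read

$$
S:=\mathrm{Bos}(Z)=\sum_w[w]\,\hat w,\qquad F:=\mathrm{Ferm}(Z)=\sum_\omega[\omega]\,\hat\omega. \tag{2}
$$

For the second formula, note that sorting $\xi_{i_1}\cdots\xi_{i_r}$ produces exactly the weight in the definition of ${\det}_{\mathbf q}Z_J$.

If $n=0$, then $S=F=1$. Now let $n\ge1$, and let $Z'$ be $Z$ without its last row and column. It is again right-quantum. The series $S'=\mathrm{Bos}(Z')$ and $F'=\mathrm{Ferm}(Z')$ are the subsums of (2) over monomials not containing $x_n$ and $\xi_n$ respectively. Finally, put

$$
M=\operatorname{diag}(q_{1n},\dots,q_{n-1,n},1)-tZ .
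$$

### Step 3. The column vector

Define $v=(v_1,\dots,v_n)^{\mathsf T}$ by

$$
v_i=\sum_w[x_nw]\,x_i\hat w,
\qquad\text{so that}\qquad
t(Zv)_i=\sum_w[x_nw]\,\hat x_i\hat w. \tag{3}
$$

Cancelling $x_n$ gives $v_n=S$. Also $t(Zv)_n=S-S'$, since $x_nw$ runs over the monomials containing $x_n$.

Let $i<n$. Only monomials $w$ containing $x_i$ contribute to $v_i$, so we may replace $w$ by $x_iw$. Using $x_nx_i=q_{in}x_ix_n$ and cancelling $x_i$, we get

$$
v_i=\sum_w[x_nx_iw]\,x_i\hat x_i\hat w
=q_{in}^{-1}\sum_w[x_nw]\,\hat x_i\hat w
=q_{in}^{-1}\,t(Zv)_i .
$$

Hence

$$
v_n=S,\qquad Mv=(0,\dots,0,S')^{\mathsf T}. \tag{4}
$$

### Step 4. The row vector

In this step $\omega$ runs over the monomials not containing $\xi_n$. Define $u=(u_1,\dots,u_n)$ by

$$
u_i=\sum_\omega[\omega\xi_n]\,\hat\omega\,\xi_i,
\qquad\text{so that}\qquad
-t(uZ)_i=\sum_\omega[\omega\xi_n]\,\hat\omega\,\hat\xi_i. \tag{5}
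$$

Cancelling $\xi_n$ gives $u_n=F'$. Also $-t(uZ)_n=F-F'$, since $\omega\xi_n$ runs over the monomials containing $\xi_n$.

Let $i<n$. Only monomials $\omega$ containing $\xi_i$ contribute to $u_i$, so we may replace $\omega$ by $\omega\xi_i$, where the new $\omega$ does not contain $\xi_i$. Using $\xi_i\xi_n=-q_{in}\xi_n\xi_i$ and cancelling $\xi_i$, we get

$$
u_i=\sum_{\omega\not\ni\xi_i}[\omega\xi_i\xi_n]\,\hat\omega\,\hat\xi_i\,\xi_i
=-q_{in}^{-1}\sum_{\omega\not\ni\xi_i}[\omega\xi_n]\,\hat\omega\,\hat\xi_i
=q_{in}^{-1}\,t(uZ)_i .
$$

The last equality holds because $\hat\omega\,\hat\xi_i=\widehat{\omega\xi_i}=0$ when $\omega$ contains $\xi_i$. Hence

$$
u_n=F',\qquad uM=(0,\dots,0,F). \tag{6}
$$

### Step 5. The associative law

By (4) and (6),

$$
FS=(uM)v=u(Mv)=F'S'.
$$

Induction on $n$ gives $FS=1$. The series $F$ has constant term $1$, so it is a unit of $B[[t]]$. Therefore $S=F^{-1}$, and $SF=1$ as well. $\qquad\blacksquare$

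## 4. Remarks

These remarks are not used in the proof.

**The case $n=2$.** Let $Z=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $q=q_{12}$. Then

$$
M=\begin{pmatrix}q-ta&-tb\\-tc&1-td\end{pmatrix},\qquad u=(tq^{-1}c,\ \ 1-ta),
$$

and

$$
uM=\bigl(t^2(ac-q^{-1}ca),\ \ 1-t(a+d)+t^2(ad-q^{-1}cb)\bigr)=(0,F).
$$

**A product formula.** The matrix $M$ is invertible over $B[[t]]$, since its constant term is invertible. So (4) gives $S=(M^{-1})_{nn}\,S'$. Let $M_r$ be the matrix formed in the same way from the upper left $r\times r$ block of $Z$. Iterating, we obtain

$$
\mathrm{Bos}(Z)=(M_n^{-1})_{nn}\,(M_{n-1}^{-1})_{n-1,n-1}\cdots(M_1^{-1})_{11}.
$$

When all $q_{ij}=1$, this is the factorization that Konvalinka and Pak prove by their bijection [KP, Sections 2 and 4], with the indices taken in reverse order. In the same case, $u$ is the vector of cofactors of the last column of $I-tZ$, which is used in [FH1].
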